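\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cI{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Trace and extension theorems via pointwise estimates]
{On trace and extension theorems for Volterra-type equations via pointwise estimates of the $K$-functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trace and extension theorems of Choi, Lee, Seo, and Woo for local and non-local time derivatives in $L_p$ spaces with $A_p$ weights.
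The theorems are deduced from two pointwise estimates for the $K$-functional, which have absolute constants and involve no weight.
The proof rests on H\"older's inequality and Fubini's theorem, and needs no probability theory, Laplace transform, or $J$-method.
It also identifies the initial values for decreasing kernels that satisfy no scaling condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Let $(X_0,X_1)$ be an interpolation couple of Banach spaces.
This article concerns the initial values $a\in X_0+X_1$ that can occur in the evolution equations
\begin{align}
\partial_t u(t)&=f(t),\quad u(0)=a,\label{eq_local}\\
\partial_t^\kappa u(t)&=f(t),\quad u(0)=a,\label{eq_nonlocal}
\end{align}
when $u$ and $f$ lie in weighted $L_p$ spaces with values in $X_0$ and $X_1$, respectively.
In \eqref{eq_nonlocal}, $\partial_t^\kappa u=\partial_t\big(\kappa*(u-a)\big)$, and the model case $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$ gives the Caputo derivative $\partial_t^\alpha$.
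In integrated form, both equations are instances of
\begin{equation}\label{eq_main}
b\big(u(t)-a\big)+\int_0^t\kappa(t-s)\big(u(s)-a\big)\dd s=\int_0^tf(s)\dd s
\end{equation}
with a constant $b\ge0$, and we treat them together in this form.

The answer is expressed by real interpolation with a function parameter (see, \textit{e.g.}, \cite{Gus}).
For $\tau>0$ and $a\in X_0+X_1$, put
$$
K(\tau,a):=\inf\{\|a_0\|_{X_0}+\tau\|a_1\|_{X_1}:a=a_0+a_1,\ a_0\in X_0,\ a_1\in X_1\}.
$$
Given $\phi:\bR_+\to\bR_+$, the space $(X_0,X_1)_{\phi,p}$ consists of those $a$ for which
$$
\|a\|_{(X_0,X_1)_{\phi,p}}:=\left(\int_0^\infty\phi(1/\tau)^pK(\tau,a)^p\,\frac{\mathrm{d}\tau}{\tau}\right)^{1/p}<\infty .
$$
Let $s_\phi(\lambda):=\sup_{t>0}\phi(\lambda t)/\phi(t)$.
We write $\phi\in\cI_o(\beta_0,\beta_1)$ if $s_\phi(\lambda)=o(\lambda^{\beta_0})$ as $\lambda\to0$ and $s_\phi(\lambda)=o(\lambda^{\beta_1})$ as $\lambda\to\infty$.

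We first recall the earlier work.
For \eqref{eq_local} with power weights, the problem is solved by Lions' trace method (see \cite[Proposition 1.13]{Lun}), and Kalyabin \cite{Kal} studied this method for general weights.
Chill and Kr\'ol \cite[Section 2]{CK} showed that the trace method and the $K$-method agree for every Banach function space on which the Hardy operator is bounded, which covers $L_p$ with an $A_p$ weight.
For fractional time regularity, with a power weight or no weight, we refer to Zacher \cite{Zac}, Meyries and Veraar \cite{MV}, Agresti, Lindemulder, and Veraar \cite{ALV}, and Kim and Woo \cite{KW}.

General kernels together with $A_p$ weights were treated by Choi, Lee, Seo, and Woo \cite{CLSW}, and theirs is the only proof in that generality known to us.
Their trace estimate combines the Laplace transform, the weighted maximal theorem, the self-improvement of $A_p$ weights, and the two-weight Hardy inequality.
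For the extension, they prove that the $K$- and $J$-methods are equivalent and then superpose solutions of $\partial_t^\kappa\Theta=-\lambda\Theta$.
These solutions are constructed from a subordinator and estimated through its tail probabilities.
Our purpose is to prove the same theorems without any of these tools.

\subsection{Main results}
Let $p\in(1,\infty)$, $w\in A_p$, and $W(t):=\int_0^tw(s)\dd s$.
The two settings of \cite{CLSW} are the following.
\begin{enumerate}
\item[(L)] \textit{Local derivative}: $b=1$, $\kappa=0$, and $\Phi:=W$.
\item[(N)] \textit{Non-local derivative}: $b=0$, the kernel $\kappa:\bR_+\to\bR_+$ is right-continuous and decreasing, $\kappa\in\cI_o(-1,0)$, and $\Phi:=W\circ\kappa^*\in\cI_o(0,p)$, where
$$
\kappa^*(t):=\inf\{s>0:\kappa(s)\le1/t\}.
$$
\end{enumerate}
The next two statements contain \cite[Theorems 1.1 and 1.2]{CLSW} and \cite[Theorems 1.5 and 1.6]{CLSW}, respectively.

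\begin{thm}[Trace theorem; half line]\label{thm_trace}
Assume {\rm(L)} or {\rm(N)}.
If $u\in L_p(\bR_+,w\dd t;X_0)$, $f\in L_p(\bR_+,w\dd t;X_1)$, and $a\in X_0+X_1$ satisfy \eqref{eq_main} for almost every $t>0$, then $a\in(X_0,X_1)_{\Phi^{1/p},p}$ and
$$
\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}\lesssim_{p,[w]_{A_p}}\|u\|_{L_p(\bR_+,w\dd t;X_0)}+\|f\|_{L_p(\bR_+,w\dd t;X_1)}.
$$
\end{thm}

\begin{thm}[Extension theorem]\label{thm_ext}
Assume {\rm(L)} or {\rm(N)}.
For each $a\in(X_0,X_1)_{\Phi^{1/p},p}$ one can find $u\in L_p(\bR_+,w\dd t;X_0)$ and $f\in L_p(\bR_+,w\dd t;X_1)$ that satisfy \eqref{eq_main} for every $t>0$ and
$$
\|u\|_{L_p(\bR_+,w\dd t;X_0)}+\|f\|_{L_p(\bR_+,w\dd t;X_1)}\le N\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}.
$$
Moreover, $u(0)=a$ and $\|u(t)-a\|_{X_1}\to0$ as $t\downarrow0$.
The constant $N$ is absolute in case {\rm(L)} and depends only on $\kappa$ in case {\rm(N)}.
\end{thm}

The constants depend on fewer parameters than in \cite{CLSW}: the trace constant is independent of $\kappa$, and the extension constant is independent of $p$ and $w$.

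Both theorems come from a statement in which neither $p$ nor $w$ appears.
We call $(b,\kappa)\neq(0,0)$ \textit{admissible} if $b\ge0$ and $\kappa:\bR_+\to[0,\infty)$ is right-continuous, decreasing, integrable on $(0,1)$, and tends to $0$ at infinity.
For such a pair and $a\in X_0+X_1$, set
\begin{equation}\label{def_k}
m(t):=b+\int_0^t\kappa(s)\dd s,\qquad k(t):=\frac{m(t)}{t},\qquad g_a(t):=K\big(k(t),a\big).
\end{equation}

\begin{thm}[Pointwise estimates]\label{thm_point}
Let $(b,\kappa)$ be admissible and $a\in X_0+X_1$.
\begin{enumerate}[(i)]
\item Let $t>0$. If $u\in L_1((0,t);X_0)$ and $f\in L_1((0,t);X_1)$ satisfy \eqref{eq_main} almost everywhere on $(0,t)$, then
$$
g_a(t)\le\frac2t\int_0^t\big(\|u(s)\|_{X_0}+\|f(s)\|_{X_1}\big)\dd s.
$$
\item If $g_a\in L_1((0,1))$, then there are a continuous $u:\bR_+\to X_0$ and a strongly measurable $f:\bR_+\to X_1$ such that, for every $t>0$, \eqref{eq_main} holds and
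$$
\|u(t)\|_{X_0}\le4g_a(t),\qquad\|u(t)-a\|_{X_1}\le\frac{4g_a(t)}{k(t)},\qquad\|f(t)\|_{X_1}\le32g_a(t).
$$
\end{enumerate}
\end{thm}

\begin{rem}
For $\kappa=0$, Theorem \ref{thm_point} is a variant of the classical comparison of the trace method with the $K$-method, as presented in \cite{Lun,CK}.
The idea of building $u$ from almost optimal decompositions of $a$ is taken from there, and we claim no novelty for the local case.
Solving the integrated equation for $a$, as we do in $(i)$, is used for the Caputo derivative in \cite[Section 2]{KW}.
What we add is that the classical construction works for every decreasing kernel, provided that the decompositions are taken at the parameters $k(2^j)$ and $\partial_t^\kappa$ is written as an integral of differences.
The latter representation is Marchaud's (see \cite{SKM}, and \cite{Toa} for general kernels), and we verify it where it is used.
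\end{rem}

\begin{rem}
For every admissible pair and every $w\in A_p$, equation \eqref{eq_main} has a solution $(u,f)$ in $L_p(\bR_+,w\dd t;X_0)\times L_p(\bR_+,w\dd t;X_1)$ if and only if $g_a\in L_p(\bR_+,w\dd t)$; see \eqref{gen_trace} and \eqref{gen_ext}.
This applies, for instance, to $\partial_t+\partial_t^\alpha$ and to the tempered kernel $t^{-\alpha}\mathrm{e}^{-t}$, $0<\alpha<1$, which fall under neither (L) nor (N).
We use (L) and (N) only to recognize the norm of $g_a$ as an interpolation norm and to show that $u(t)\to a$ as $t\downarrow0$.
\end{rem}

\begin{rem}
In \cite{CLSW}, \eqref{eq_nonlocal} is also written as the Volterra-type equation $1*(u-a)=\varkappa*f$, where $\varkappa$ is locally integrable on $[0,\infty)$ and $\kappa*\varkappa=1*1$.
Convolving with $\kappa$ or $\varkappa$ and differentiating once turns either equation into the other, almost everywhere.
Hence Theorems \ref{thm_trace} and \ref{thm_ext} cover this form as well.
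\end{rem}

\section*{Notations}

$\bullet$ We write $\bR_+=(0,\infty)$, $p'=p/(p-1)$, $r\wedge t=\min(r,t)$, and $r\vee t=\max(r,t)$.

$\bullet$ The words \textit{increasing} and \textit{decreasing} are meant in the non-strict sense.

$\bullet$ $A\lesssim_{c,\ldots}B$ stands for $A\le NB$ with a constant $N$ determined by $c,\ldots$.

$\bullet$ Vector-valued integrals are Bochner integrals, and \eqref{eq_main} is an identity in $X_0+X_1$.
Convolutions are taken over $(0,t)$.

$\bullet$ The norm of $L_p(I,w\dd t;X)$ is $(\int_I\|h(t)\|_X^pw(t)\dd t)^{1/p}$.
For $I=\bR_+$ we abbreviate this space to $L_p(w;X)$, and we omit $X$ if $X=\bR$.

\section{Preliminaries}

\subsection{Kernels and their properties}
For an admissible pair, we use \eqref{def_k} together with
$$
\rho_a(t):=\frac{g_a(t)}{k(t)},\qquad k_0(t):=\frac bt+\kappa(t).
$$
Thus $k_0(t)=1/t$ in case (L), and $k_0=\kappa$ in case (N).

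\begin{lem}\label{lem_mono}
Let $(b,\kappa)$ be admissible and $a\in X_0+X_1$.
Then $m$ and $\rho_a$ are increasing, $k$ and $g_a$ are decreasing, and
\begin{equation}\label{doubling}
g_a(s)\le2g_a(t),\quad\rho_a(s)\le2\rho_a(t)\qquad\text{whenever }\ t/2\le s\le2t.
\end{equation}
\end{lem}

\begin{proof}
The function $m$ is positive and increasing, and $k(t)=b/t+\int_0^1\kappa(tr)\dd r$ is decreasing.
Hence $1/2\le k(s)/k(t)\le2$ for $t/2\le s\le2t$.
The assertions on $g_a$ and $\rho_a$ follow because $K(\tau,a)$ is increasing in $\tau$ and $K(\tau,a)/\tau$ is decreasing in $\tau$.
\end{proof}

\begin{lem}\label{lem_kernel}
Assume {\rm(L)} or {\rm(N)}. Then $(b,\kappa)$ is admissible and $k_0\le k\le N_0k_0$, where $N_0=1$ in case {\rm(L)} and $N_0=N_0(\kappa)$ in case {\rm(N)}.
In addition,
\begin{equation}\label{distribution}
\Phi(1/\tau)=\int_{\{t>0\,:\,k_0(t)>\tau\}}w(t)\dd t\qquad\forall\,\tau>0.
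\end{equation}
\end{lem}

\begin{proof}
Case (L) is immediate.
In case (N), $\kappa(t)\le s_\kappa(t)\kappa(1)\to0$ as $t\to\infty$.
Since $s_\kappa(\lambda)=o(1/\lambda)$ as $\lambda\to0$, there is $\delta\in(0,1)$ with $s_\kappa(\delta)\le1/(2\delta)$. Then
$$
t\kappa(t)\le\int_0^t\kappa(s)\dd s\le\sum_{n\ge0}\delta^nt\,\kappa(\delta^{n+1}t)\le\frac{t\kappa(t)}{\delta}\sum_{n\ge0}2^{-n-1}=\frac{t\kappa(t)}{\delta},
$$
so we can take $N_0=1/\delta$.
Finally, $\{\kappa>\tau\}$ is an interval with endpoints $0$ and $\kappa^*(1/\tau)$, which gives \eqref{distribution}.
\end{proof}

\subsection{Muckenhoupt weights}

\begin{defn}
For $p\in(1,\infty)$, a locally integrable function $w$ on $\bR$ that is positive almost everywhere belongs to $A_p$ if
$$
[w]_{A_p}:=\sup_I\left(\frac1{|I|}\int_Iw\dd t\right)\left(\frac1{|I|}\int_Iw^{-1/(p-1)}\dd t\right)^{p-1}<\infty,
$$
where $I$ runs over the bounded intervals.
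The Hardy operator is $Ph(t):=\frac1t\int_0^th(s)\dd s$.
\end{defn}

The following facts are classical.
In particular, $(ii)$ is a consequence of Muckenhoupt's maximal theorem \cite{Muc}; see also \cite{DMO}.
We include a direct proof, so that the paper does not depend on that theorem.

\begin{lem}\label{lem_weight}
Let $p\in(1,\infty)$ and $w\in A_p$.
\begin{enumerate}[(i)]
\item For $t>0$, we have $W(t)\le2^p[w]_{A_p}\int_{t/2}^tw(s)\dd s$.
\item Every $h\in L_p(w)$ is integrable on each interval $(0,t)$, and $\|Ph\|_{L_p(w)}\lesssim_{p,[w]_{A_p}}\|h\|_{L_p(w)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $S(t):=\int_0^tw^{-1/(p-1)}\dd s$ and $B:=[w]_{A_p}^{1/p}$, so that $W(t)^{1/p}S(t)^{1/p'}\le Bt$.
H\"older's inequality gives
\begin{equation}\label{holder}
\int_r^t|h(s)|\dd s\le\|h\|_{L_p((r,t),w\dd t)}\big(S(t)-S(r)\big)^{1/p'},\qquad0\le r<t,
\end{equation}
and in particular the integrability in $(ii)$.
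Taking $h=1$ and $r=t/2$ in \eqref{holder}, and dividing by $W(t)^{1/p}S(t)^{1/p'}$, we get
$$
\frac1{2B}\le\left(1-\frac{W(t/2)}{W(t)}\right)^{1/p}\left(1-\frac{S(t/2)}{S(t)}\right)^{1/p'}.
$$
Both factors are at most $1$, so each is at least $1/(2B)$.
For the first factor, this is $(i)$.
For the second, it says that $S(t/2)^{1/p'}\le\theta S(t)^{1/p'}$ with $\theta:=(1-(2B)^{-p'})^{1/p'}<1$.
Now let $I_n:=(2^{n-1},2^n]$ and $c_n:=\|h\|_{L_p(I_n,w\dd t)}$ for $n\in\bZ$.
By \eqref{holder},
$$
\|Ph\|_{L_p(I_n,w\dd t)}\le2^{1-n}W(2^n)^{1/p}\sum_{j\le n}S(2^j)^{1/p'}c_j\le2B\sum_{i\ge0}\theta^ic_{n-i}.
$$
The triangle inequality in $\ell_p(\bZ)$ yields $\|Ph\|_{L_p(w)}\le2B(1-\theta)^{-1}\|h\|_{L_p(w)}$.
\end{proof}

\section{Generalized real interpolation norms}

By \eqref{distribution}, $\Phi(1/\tau)$ is the distribution function of $k_0$ with respect to $w\dd t$.
This allows us to compute the interpolation norm in the time variable, and we need nothing else about the spaces $(X_0,X_1)_{\phi,p}$.

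\begin{prop}\label{prop_norm}
Assume {\rm(L)} or {\rm(N)}, and let $N_0$ be as in Lemma \ref{lem_kernel}. For all $a\in X_0+X_1$,
$$
\frac1{pN_0^p}\|g_a\|_{L_p(w)}^p\le\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}^p\le2^p[w]_{A_p}\|g_a\|_{L_p(w)}^p,
$$
where infinite values are allowed.
\end{prop}

\begin{proof}
By \eqref{distribution} and Fubini's theorem,
$$
\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}^p=\int_0^\infty G(t)w(t)\dd t,\qquad G(t):=\int_0^{k_0(t)}K(\tau,a)^p\,\frac{\mathrm{d}\tau}{\tau}.
$$
For $\tau\le k_0(t)\le k(t)$ we have $K(\tau,a)\ge\tau g_a(t)/k(t)$. Therefore
$$
G(t)\ge\frac1p\left(\frac{k_0(t)}{k(t)}\right)^pg_a(t)^p\ge\frac{g_a(t)^p}{pN_0^p},
$$
which proves the first inequality.

For the second, we substitute $\tau=m(t)/s$ and note that $m(t)/s\le k(s)$ for $s\ge t$:
$$
G(t)\le\int_0^{k(t)}K(\tau,a)^p\,\frac{\mathrm{d}\tau}{\tau}=\int_t^\infty K\big(m(t)/s,a\big)^p\,\frac{\mathrm{d}s}{s}\le\int_t^\infty g_a(s)^p\,\frac{\mathrm{d}s}{s}.
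$$
Since $g_a$ is decreasing, Fubini's theorem and Lemma \ref{lem_weight}-$(i)$ give
$$
\int_0^\infty G(t)w(t)\dd t\le\int_0^\infty g_a(s)^pW(s)\,\frac{\mathrm{d}s}{s}\le2^p[w]_{A_p}\int_0^\infty\int_{s/2}^sg_a(t)^pw(t)\dd t\,\frac{\mathrm{d}s}{s}.
$$
The last double integral equals $(\log2)\|g_a\|_{L_p(w)}^p$.
\end{proof}

\section{Proofs of the main results}

The pointwise estimates are established in Subsection \ref{ssec_point}, using only Lemma \ref{lem_mono}.
In Subsection \ref{ssec_main} we integrate them against the weight.

\subsection{Proof of Theorem \ref{thm_point}: pointwise estimates}\label{ssec_point}
We write $g=g_a$ and $\rho=\rho_a$.

\subsubsection{Proof of (i)}
Integrating \eqref{eq_main} over $(0,t)$ and using Fubini's theorem, we obtain
$$
\int_0^tm(t-s)\big(u(s)-a\big)\dd s=\int_0^t(t-s)f(s)\dd s.
$$
With $c:=\int_0^tm(s)\dd s$, this reads
$$
ca=\int_0^tm(t-s)u(s)\dd s-\int_0^t(t-s)f(s)\dd s,
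$$
where the first integral belongs to $X_0$ and the second to $X_1$.
Since $m(t-s)\le m(t)$ and $k(t)(t-s)\le m(t)$, the definition of $K$ gives
$$
c\,g(t)\le m(t)\int_0^t\big(\|u(s)\|_{X_0}+\|f(s)\|_{X_1}\big)\dd s.
$$
It remains to observe that $c=\int_0^tsk(s)\dd s\ge t^2k(t)/2=tm(t)/2$.
\qed

\subsubsection{Proof of (ii)}
We may assume that $a\ne0$, so that $g>0$.
Being decreasing, $g$ is integrable on every interval $(0,t)$.

\textbf{Construction of $u$.}
For each $j\in\bZ$, choose $x_j\in X_0$ with $a-x_j\in X_1$ and
$$
\|x_j\|_{X_0}+k(2^j)\|a-x_j\|_{X_1}\le2g(2^j).
$$
Let $u(2^j):=x_j$, and let $u$ be affine on each interval $[2^j,2^{j+1}]$.
Put $v:=u-a$ on $\bR_+$ and $v:=0$ on $(-\infty,0]$, and denote by $v'$ the right derivative of $v$ on $\bR_+$.
If $t\in[2^j,2^{j+1})$ and $i\in\{j,j+1\}$, then \eqref{doubling} gives $\|x_i\|_{X_0}\le4g(t)$ and $\|x_i-a\|_{X_1}\le4\rho(t)$.
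Consequently,
\begin{equation}\label{u_bounds}
\|u(t)\|_{X_0}\le4g(t),\qquad\|v(t)\|_{X_1}\le4\rho(t),\qquad\|v'(t)\|_{X_1}\le\frac{8\rho(t)}{2^j}\le\frac{16\rho(t)}{t}.
\end{equation}
Since $\rho$ is increasing, it follows that
\begin{equation}\label{difference}
\|v(t)-v(t-r)\|_{X_1}\le\frac{32\rho(t)}{t}\,(r\wedge t)\qquad\forall\,t,r>0.
\end{equation}
Indeed, if $r\le t/2$, then $\|v'\|_{X_1}\le32\rho(t)/t$ on $[t-r,t]$.
If $r>t/2$, then the left-hand side is at most $8\rho(t)$, while the right-hand side is at least $16\rho(t)$.

\textbf{Construction of $f$.}
Let $\mu$ be the Lebesgue--Stieltjes measure on $\bR_+$ with $\mu((s,\infty))=\kappa(s)$ for all $s>0$.
It is $\sigma$-finite, and $\int_0^\infty(r\wedge t)\,\mu(\mathrm{d}r)=\int_0^t\kappa(s)\dd s$.
Define
$$
f(t):=bv'(t)+\int_0^\infty\big(v(t)-v(t-r)\big)\,\mu(\mathrm{d}r).
$$
The integrand is a Borel function of $(t,r)$ with values in a separable subspace of $X_1$.
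By \eqref{u_bounds} and \eqref{difference},
\begin{equation}\label{f_bound}
b\|v'(t)\|_{X_1}+\int_0^\infty\|v(t)-v(t-r)\|_{X_1}\,\mu(\mathrm{d}r)\le\frac{32\rho(t)}{t}\,m(t)=32g(t).
\end{equation}
Thus $f$ is well defined and strongly measurable, and $\|f(t)\|_{X_1}\le32g(t)$.

\textbf{Verification of \eqref{eq_main}.}
Fix $t>0$. We apply Fubini's theorem twice:
\begin{align*}
\int_0^t\int_0^\infty\big(v(s)-v(s-r)\big)\,\mu(\mathrm{d}r)\dd s
&=\int_0^\infty\int_{(t-r)\vee0}^tv(s)\dd s\,\mu(\mathrm{d}r)\\
&=\int_0^t\kappa(t-s)v(s)\dd s.
\end{align*}
The first application is justified by \eqref{f_bound}, and the second by the boundedness of $v$ and the integrability of $\kappa$ on $(0,t)$.
This proves \eqref{eq_main} if $b=0$.

If $b>0$, then $\rho(s)/s=g(s)/m(s)\le g(s)/b$ is integrable on $(0,t)$.
As $\rho$ is increasing, this forces $\rho(0+)=0$.
By \eqref{u_bounds}, $v(0+)=0$ in $X_1$ and $v'\in L_1((0,t);X_1)$, so that $\int_0^tbv'(s)\dd s=bv(t)$.
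Adding this to the identity above gives \eqref{eq_main}.
\qed

\subsection{Proof of Theorems \ref{thm_trace} and \ref{thm_ext}: local and non-local derivatives}\label{ssec_main}

\subsubsection{Proof of Theorem \ref{thm_trace}}
Put $h:=\|u\|_{X_0}+\|f\|_{X_1}\in L_p(w)$.
By Lemma \ref{lem_weight}-$(ii)$, Theorem \ref{thm_point}-$(i)$ applies for every $t>0$, and for any admissible pair we get
\begin{equation}\label{gen_trace}
\|g_a\|_{L_p(w)}\le2\|Ph\|_{L_p(w)}\lesssim_{p,[w]_{A_p}}\|u\|_{L_p(w;X_0)}+\|f\|_{L_p(w;X_1)}.
\end{equation}
The second inequality of Proposition \ref{prop_norm} finishes the proof.
\qed

\subsubsection{Proof of Theorem \ref{thm_ext}}
For any admissible pair, $g_a\in L_p(w)$ implies $g_a\in L_1((0,1))$ by Lemma \ref{lem_weight}-$(ii)$.
Theorem \ref{thm_point}-$(ii)$ then provides a solution of \eqref{eq_main} with
\begin{equation}\label{gen_ext}
\|u\|_{L_p(w;X_0)}+\|f\|_{L_p(w;X_1)}\le36\|g_a\|_{L_p(w)}.
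\end{equation}
Under (L) or (N), Proposition \ref{prop_norm} and $p^{1/p}\le2$ give
$$
\|g_a\|_{L_p(w)}\le2N_0\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}<\infty,
$$
so the required estimate holds with $N=72N_0$.

Set $u(0):=a$. Since $\|u(t)-a\|_{X_1}\le4\rho_a(t)$, it remains to show that $\rho_a(0+)=0$.
We have $\rho_a(0+)k\le g_a\in L_p(w)$, so it suffices to check that $k\notin L_p(w)$.
In case (L), this holds because $k(t)=1/t$ is not integrable on $(0,1)$.
In case (N), \eqref{distribution} and $\Phi\in\cI_o(0,p)$ give
$$
\|k\|_{L_p(w)}^p\ge\|k_0\|_{L_p(w)}^p\ge\tau^p\Phi(1/\tau)\ge\frac{\tau^p\,\Phi(1)}{s_\Phi(\tau)}
$$
for all large $\tau$, and the last quantity tends to infinity with $\tau$.
\qed

\section{Trace theorem on a finite time interval}

Theorem \ref{thm_point}-$(i)$ uses the equation only up to time $t$.
For this reason the finite interval results \cite[Corollary 5.1 and Theorem 5.3]{CLSW} require only a tail estimate in addition.

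\begin{thm}[Trace theorem; finite interval]\label{thm_finite}
Assume {\rm(L)} or {\rm(N)}, let $T\in(0,\infty)$, and suppose that $X_0\subset X_1$ with $\|\cdot\|_{X_1}\le N_1\|\cdot\|_{X_0}$.
If $u\in L_p((0,T),w\dd t;X_0)$, $f\in L_p((0,T),w\dd t;X_1)$, and $a\in X_1$ satisfy \eqref{eq_main} almost everywhere on $(0,T)$, then
$$
\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}\le N\big(\|u\|_{L_p((0,T),w\dd t;X_0)}+\|f\|_{L_p((0,T),w\dd t;X_1)}\big).
$$
Here $N$ depends only on $p$, $[w]_{A_p}$, $N_1$, $T$, and, in case {\rm(N)}, on $\kappa$ and $s_\Phi$.
\end{thm}

\begin{proof}
Let $h:=\|u\|_{X_0}+\|f\|_{X_1}$ on $(0,T)$ and $h:=0$ elsewhere.
Since $g_a$ is decreasing and $g_a\le2Ph$ on $(0,T)$,
\begin{equation}\label{head}
g_a(T)^pW(T)\le\int_0^Tg_a^p\,w\dd t\lesssim_{p,[w]_{A_p}}\|h\|_{L_p(w)}^p.
\end{equation}
The embedding gives $\|a\|_{X_1}\le N_2g_a(T)$ with $N_2:=N_1\vee k(T)^{-1}$, and hence
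$$
g_a(t)\le k(t)\|a\|_{X_1}\le N_0N_2\,g_a(T)k_0(t)\qquad\forall\,t>0.
$$
In view of \eqref{head} and Proposition \ref{prop_norm}, it is enough to prove that $\int_T^\infty k_0^p\,w\dd t\lesssim W(T)$.

In case (L), $k_0=T^{-1}P\mathbf{1}_{(0,T)}$ on $(T,\infty)$, and Lemma \ref{lem_weight}-$(ii)$ applies.
In case (N), choose $\Lambda>1$ with $s_\Phi(\Lambda)\le\Lambda^p/2$, and put $\tau_n:=\Lambda^{-n}\kappa(T)$.
The sets $\{\tau_{n+1}<\kappa\le\tau_n\}$, $n\ge0$, cover $(T,\infty)$, while $\{\kappa>\tau_0\}\subset(0,T)$.
Thus \eqref{distribution} yields
\[
\int_T^\infty\kappa^pw\dd t\le\sum_{n\ge0}\tau_n^p\,\Phi(1/\tau_{n+1})\le\Lambda^p\tau_0^p\,\Phi(1/\tau_0)\sum_{n\ge0}2^{-n-1}\le\Lambda^p\kappa(T)^pW(T).\qedhere
\]
\end{proof}

\begin{rem}
The dependence on $s_\Phi$ is not listed in \cite[Theorem 5.3]{CLSW}, but an upper bound for $[w]_{A_p}$ cannot replace it.
Take $X_0=X_1=\bR$, $T=1$, $u\equiv a=1$, $f=0$, $\kappa(t)=t^{-\alpha}$, and $w(t)=|t|^\gamma$, where $0<\alpha<1$ and $-1<\gamma<p\alpha-1$. Then
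$$
\|a\|_{(X_0,X_1)_{\Phi^{1/p},p}}^p\ge\frac1{1+\gamma}\int_0^1\tau^{p-(1+\gamma)/\alpha}\,\frac{\mathrm{d}\tau}{\tau}\to\infty\qquad\text{as }\gamma\uparrow p\alpha-1,
$$
whereas $[w]_{A_p}$ and the norm of $u$ stay bounded.
\end{rem}

\end{document}
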